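\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rr}{{\bf R}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\hh}{{\bf H}^3}
\newcommand{\mi}{\widetilde M}
\newcommand{\wwp}{\widetilde \Phi}
\newcommand{\si}{S^2_{\infty}}
\newcommand{\ax}{{\cal A}}
\newcommand{\oo}{{\cal O}}

\begin{document}

\title{Proper flows in hyperbolic 3-manifolds and\\
the asymptotic behavior of their orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\centerline{\bf Abstract}
We show that every closed hyperbolic $3$-manifold has a smooth
nonsingular flow all of whose orbits lift to properly embedded lines
in the universal cover. This answers the first part of a question in
the K3 problem list. Every lifted ray converges to a point of the sphere
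at infinity. Such flows exist in every homotopy class of nonsingular
vector fields, and in orientable manifolds they can be chosen volume
preserving. The convergence cannot in general be made locally uniform:
if a flow in an orientable closed hyperbolic $3$-manifold is product
covered and its orbit space has a continuous equivariant map to the
sphere at infinity, then the fundamental group acts faithfully on the
circle. This extends a theorem of Calegari on quasigeodesic flows.
}

\section{Introduction}

Let $\Phi$ be the flow of a nonsingular vector field in a closed
connected manifold $M$, and let $\wwp$ be its lift to the universal cover $\mi$.
All vector fields in this article are $C^\infty$, and homotopies of
vector fields are through nonsingular ones. We say that $\Phi$ is
{\em proper} if $t \mapsto \wwp_t(q)$ is a proper map for every $q$ in
$\mi$. In dimension three, $\Phi$ is {\em product covered} if $\wwp$ is
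conjugate to the vertical translation flow of $\rr^2 \times \rr$.

The usual examples of proper flows in hyperbolic $3$-manifolds come from
taut foliations, pseudo-Anosov flows and quasigeodesic flows. Some
manifolds, for instance the Weeks manifold, have none of these
structures \cite{CD,Ca2}. A question in the K3 problem list \cite{K3},
which we paraphrase, asks whether every closed hyperbolic $3$-manifold
has a proper flow, and whether the flow can moreover be taken product
covered. We answer the first part.

\vskip .1in
\noindent
{\bf Main theorem} $-$ Let $X$ be a nonsingular vector field in a
closed hyperbolic $3$-manifold $M$. Then $X$ is homotopic to a
nonsingular field $Y$ such that every ray of every orbit of the lift of
$Y$ converges to a single point of the sphere at infinity $\si$. In
particular the flow of $Y$ is proper. The fields $X$ and $Y$ agree
outside finitely many solid tori, whose total volume can be made
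arbitrarily small. If $X$ preserves a smooth positive measure, then $Y$
preserves the same measure, and almost every lifted orbit escapes to
infinity at a positive linear rate.
\vskip .1in

In a closed orientable $3$-manifold with a volume form, every nonsingular
vector field is homotopic to a divergence free one, by Gromov's
$h$-principle \cite{Gr}. Hence:

\vskip .1in
\noindent
{\bf Corollary A} $-$ In a closed orientable hyperbolic $3$-manifold,
every homotopy class of nonsingular vector fields contains a volume
preserving field with proper flow.
\vskip .1in

If no measure is to be preserved, there is an easier construction which
needs no geometry.

\vskip .1in
\noindent
{\bf Theorem B} $-$ Let $M$ be a closed manifold of dimension at least
$3$ whose fundamental group has an element of infinite order. Then every
nonsingular vector field in $M$ is homotopic to one with proper flow. In
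particular a closed $3$-manifold has a proper flow if and only if its
fundamental group is infinite.
\vskip .1in

We do not settle the second part of the question. The flows in the main
theorem are never product covered, and we do not know whether the Weeks
manifold has a product covered flow. What we prove is the following
obstruction.

\vskip .1in
\noindent
{\bf Theorem C} $-$ Let $\Phi$ be a product covered flow in a closed
orientable hyperbolic $3$-manifold $M$. Suppose there is a continuous
$\pi_1(M)$-equivariant map $\mi \to \si$ which is constant on the orbits
of $\wwp$. Then $\pi_1(M)$ acts faithfully on the circle.
\vskip .1in

Nothing is assumed here about the speed at which orbits escape, and the
map need not send an orbit to one of its own limit points. Theorem C
shows that the pointwise convergence in the main theorem cannot be
improved to locally uniform convergence.

\vskip .1in
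\noindent
{\bf Corollary D} $-$ Let $\Phi$ be any nonsingular flow in the Weeks
manifold. Then the maps $\wwp_t$ do not converge uniformly on compact
sets to a map $\mi \to \si$ as $t \to +\infty$. Moreover, if
$m(t) = \min_q d(q, \wwp_t(q))$, then
$\int_0^\infty e^{-m(t)}\,dt = \infty$.
\vskip .1in

Section 2 describes earlier work and the ideas of the proofs. Section 3
has preliminary results on axes and transversals. In section 4 we build
a plug, which is used in section 5 to prove the main theorem. Theorem B
is proved in section 6, and theorem C and corollary D in section 7. The
last section lists some questions.

\section{Earlier work and strategy of the proofs}

A flow transverse to a Reebless foliation is proper, by Novikov's
theorem \cite{No}. Pseudo-Anosov flows are product covered \cite{FM}.
So are quasigeodesic flows in closed hyperbolic $3$-manifolds
\cite{Ca2}. Quasigeodesic flows exist in fibered manifolds, as observed
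by Zeghib \cite{Ze}, and more generally in orientable manifolds with
positive second Betti number, by Fenley and Mosher \cite{FM}.

Each of these structures restricts the fundamental group. Calegari and
Dunfield \cite{CD}, building on work of Thurston, obtained faithful
circle actions from taut foliations and from pseudo-Anosov flows. They
also proved that the fundamental group of the Weeks manifold has no
faithful action on the circle. Calegari \cite{Ca2} obtained such an
action from any quasigeodesic flow, and Frankel \cite{Fr} developed this
construction further. Recently Frankel and Landry \cite{FL} showed that a
manifold with a quasigeodesic flow has a quasigeodesic pseudo-Anosov
flow. So none of these methods reaches all hyperbolic $3$-manifolds.

We use plugs instead. A plug is a local modification of a flow which
traps some orbits and lets the others leave where they would have left
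before. Plugs were introduced by Wilson \cite{Wi}. They are normally
inserted in small balls, and then the trapped orbits have bounded lifts.
Theorem B is Wilson's construction with one change: the plugs are laid
along essential loops.

That argument traps every orbit, which is impossible for a volume
preserving flow. For the main theorem we have to control the orbits that
pass through the plugs. Our plug is modeled on the twisted volume
preserving plug of G.~Kuperberg \cite{Ku}, who used it to realize Dehn
surgery. The idea of making the winding of orbits jump by an integer
across a trapped circle is his. We use two opposite jumps. The manifold
is then unchanged, and so are the exit points, but the orbits between
the two trapped circles wind $N$ extra times around an essential loop.
For large $N$ a lifted orbit follows a sequence of long segments of
axes. It also makes excursions of unbounded length when it passes near
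a trapped circle, so it need not be a quasigeodesic. A nested sequence
of half spaces controls the segments and the excursions together.

For theorem C we follow Calegari and Frankel in ordering the ends of
disjoint unbounded sets in the orbit plane. They obtain these sets from
the quasigeodesic property. We obtain them from a different argument:
if there were none, a covering translation would map a very large disk
of the orbit plane into itself.

\section{Preliminaries: axes and transversals}

Let $M = \hh/\Gamma$ be closed. Fix finitely many closed geodesics in
$M$ and let $\ax$ be the set of their lifts to $\hh$, which we call
{\em axes}. This family is locally finite, and distinct axes have no
common ideal point. Since $\Gamma$ acts freely, no element of $\Gamma$
reverses an axis. Write $\pi_\alpha$ for the nearest point projection to
an axis $\alpha$, which is $1$-Lipschitz, and $N_r$ for closed
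$r$-neighborhoods.

For each $r$ there are only finitely many $\Gamma$-orbits of pairs of
axes at distance at most $r$. Also, if two geodesics are at distance at
least $1$, the projection of one to the other has universally bounded
diameter. Hence there are constants $D(r)$ and $D_0$ such that for all
distinct $\alpha, \beta$ in $\ax$,
\begin{equation}\label{overlap}
\mathrm{diam}\,(\alpha \cap N_r(\beta)) \leq D(r),
\qquad
\mathrm{diam}\,\pi_\alpha(\beta) \leq D_0 .
\end{equation}

\begin{lemma}\label{nest}
For every $C > 0$ there is $L > 0$ with the following property. Let
$\beta_1, \beta_2, \dots$ be axes with $\beta_k \neq \beta_{k+1}$. Let
$\sigma_k = [x_k, y_k] \subset \beta_k$ be segments of length at least
$L$ with $d(y_k, x_{k+1}) \leq C$. Let $U_k$ be the closed half space
containing $y_k$ and bounded by the perpendicular bisector of
$\sigma_k$. Then:
\begin{itemize}
\item[(a)] $N_1(U_{k+1}) \subset U_k$.
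\item[(b)] If $k \geq 3$ and an axis $\alpha$ meets $N_C(\sigma_k)$,
then $N_C(\alpha) \subset U_{k-2}$.
\end{itemize}
In particular the closures of the $U_k$ in $\hh \cup \si$ shrink to a
single point of $\si$.
\end{lemma}

\begin{proof}
Let $D_1 = \max \{ D(2C+4),\ 2D_0 + 3C \}$ and $L = 2D_1 + 4$. Write
$\pi_k$ for $\pi_{\beta_k}$. The set $U_k$ consists of the points whose
projection to $\beta_k$ is at or beyond the midpoint of $\sigma_k$.
Therefore
\begin{equation}\label{inside}
d(\pi_k(w), y_k) \leq D_1 \quad \Longrightarrow \quad N_1(w) \subset U_k .
\end{equation}

We claim that no point $w$ has both $d(\pi_k(w), y_k) > D_1$ and
$d(\pi_{k+1}(w), x_{k+1}) > D_1$. Suppose both distances are at least
$t > D_1$, and let $0 \leq s \leq t$. In a right angled hyperbolic
triangle each leg lies within distance $1$ of the hypotenuse. So the
point of $[y_k, \pi_k(w)]$ at distance $s$ from $y_k$ is within $2$ of
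the point of $[y_k, w]$ at distance $s$ from $y_k$. The same holds for
$[x_{k+1}, \pi_{k+1}(w)]$ and $[x_{k+1}, w]$. By convexity of the
distance function, the two points so chosen in $[y_k, w]$ and
$[x_{k+1}, w]$ are within $2C$ of each other. Hence a segment of
$\beta_k$ of length $t$ lies in $N_{2C+4}(\beta_{k+1})$. This
contradicts (\ref{overlap}) and proves the claim.

If $w \in U_{k+1}$ then $d(\pi_{k+1}(w), x_{k+1}) \geq L/2 > D_1$. The
claim and (\ref{inside}) give (a).

For (b), suppose first that $\alpha = \beta_{k-1}$. Then $\alpha$
contains $x_{k-1}$, so $\pi_{k-2}(N_C(\alpha))$ lies within $D_0 + 2C$
of $y_{k-2}$, and (\ref{inside}) applies. Suppose now that
$\alpha \neq \beta_{k-1}$. The set $\pi_{k-1}(\beta_k)$ lies within
$D_0 + C$ of $y_{k-1}$. Since $\alpha$ meets $N_C(\beta_k)$, the set
$\pi_{k-1}(N_C(\alpha))$ lies within $2D_0 + 3C$ of $y_{k-1}$. Thus
$N_C(\alpha) \subset U_{k-1} \subset U_{k-2}$.

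By (a), a point outside $U_1$ is at distance at least $k-1$ from $U_k$.
So the $U_k$ are nested half spaces escaping compact sets, and their
diameters in the ball model tend to zero.
\end{proof}

The next lemma provides the places where plugs will be inserted. It
holds in any closed manifold.

\begin{lemma}\label{trans}
Let $X$ be a nonsingular vector field in a closed manifold $M$ of
dimension $n \geq 3$. There is an integer $m$ with the following
property. Given orientation preserving elements $g_1, \dots, g_m$ of
$\pi_1(M)$, there are disjoint embedded hypersurfaces
$A_i \cong D^{n-2} \times S^1$ transverse to $X$, compact sets
$C_i \subset \mathrm{int}\, A_i$ and a number $T > 0$ such that:
\begin{itemize}
\item[(a)] the core of $A_i$ is freely homotopic to $g_i$;
\item[(b)] every orbit segment of $X$ of duration $T$ meets $C_i$ for at
least two values of $i$.
\end{itemize}
\end{lemma}

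\begin{proof}
By compactness there are finitely many transverse $(n-1)$-disks, with
compact subsets of their interiors whose union meets every orbit. We
make the disks disjoint, one at a time. Let $F$ be the union of those
already treated and let $D$ be the next one. Every point of $D$ can be
pushed off $F$ by flowing for an arbitrarily short time. Cover the given
compact subset of $D$ by the interiors of finitely many small disks,
each of which can be pushed off $F$ in this way. Pushing them for
distinct short times gives disjoint disks, which replace $D$.

Now add a copy of each disk, pushed slightly along the flow. We get
disjoint transverse disks $D_1, \dots, D_m$ such that every orbit meets
the interiors of two of them. By compactness of $M$ there are compact
$C_i \subset \mathrm{int}\, D_i$ and $T$ satisfying (b).

The complement of the disks carries all of $\pi_1(M)$. So we can choose
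an arc $c_i$ which leaves $D_i$ tangentially through its boundary,
returns to it in the same way, otherwise misses all the disks, and closes
up in $D_i$ to a loop in the class of $g_i$. Tangency to $X$ is a
condition of codimension $n - 1 \geq 2$. Hence by general position the
arcs are embedded, disjoint and nowhere tangent to $X$. The covectors
$\omega$ with $\omega(X) = 1$ and $\omega(c_i') = 0$ form a nonempty
convex set. So along $c_i$ there is a hyperplane field which is tangent
to $c_i$, transverse to $X$, and tangent to $D_i$ at the endpoints.
Thicken $c_i$ along this field to a thin $1$-handle attached to $D_i$,
and round the corners. The result $A_i$ is transverse to $X$, hence two
sided. Its core preserves the orientation of $M$, so $A_i$ is orientable
and is diffeomorphic to $D^{n-2} \times S^1$.
\end{proof}

\section{A volume preserving plug with drift}

Let $Q = [-1,1] \times \rr/\zz \times [-1,1]$, with coordinates
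$(r, \theta, z)$. We describe orbits in the universal cover of $Q$,
where $\theta$ is real.

\begin{proposition}\label{plug}
Let $0 < s < 1$ and let $N$ be a positive integer. There is a smooth
nonsingular vector field $P$ in $Q$ which preserves $dr\,d\theta\,dz$,
equals $\partial_z$ near $\partial Q$, satisfies $dz(P) \geq 0$, and has
the following properties.
\begin{itemize}
\item[(a)] The orbit entering at $(r, \theta, -1)$ leaves at
$(r, \theta + N, 1)$ if $|r| < s$, and at $(r, \theta, 1)$ if $|r| > s$.
\item[(b)] All other orbits lie in the annuli $r = \pm s$, and none of
them crosses $Q$ from bottom to top. Along any forward or backward ray
which stays in $Q$, the coordinate $\theta$ tends to $+\infty$ or to
$-\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The field will have the form
$$P \ = \ -H_z\, \partial_r + H_r\, \partial_z + f\, \partial_\theta ,$$
where $H$ and $f$ are functions of $(r,z)$. Every such field is
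divergence free and has $H$ as a first integral.

\vskip .08in
\noindent
\underline{Step 1} $-$ The function $H$.

Call the four points $(\pm s, \pm \frac12)$ {\em special}. Near a special
point $(r_0, z_0)$ use the coordinates $\rho = r - r_0$ and
$\zeta = z - z_0$. Choose a small $\delta > 0$ and a smooth
nondecreasing function $\kappa$ with $\kappa(u) = u$ near $0$ and
$\kappa(u) = 1$ for $u \geq \delta$. Put
$$H \ = \ r_0 + \rho\, \kappa(\rho^2/3 + \zeta^2)$$
near each special point and $H = r$ elsewhere. Then $H$ is smooth and
even in $z$. Near a special point
$H_r = \kappa + \frac23 \rho^2 \kappa'$, so $H_r > 0$ except at the
special points, where $dH = 0$. Very near a special point
\begin{equation}\label{model}
H - r_0 = \rho^3/3 + \rho \zeta^2, \qquad H_r = \rho^2 + \zeta^2 .
\end{equation}

The level sets $H = \pm s$ are the lines $r = \pm s$. For $h \neq \pm s$
the level set $H = h$ is a graph over the $z$ axis from $(h,-1)$ to
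$(h,1)$, and it is traversed in finite time. The change in $\theta$
along it is
$$\tau_f(h) \ = \ \int_{\{H = h\}} \frac{f}{H_r}\, dz .$$
This is linear in $f$ and smooth in $h \neq \pm s$. We need a function
$f$, supported in the interior of the square and nonzero at the special
points, with $\tau_f = N$ for $|h| < s$ and $\tau_f = 0$ for $|h| > s$.

\vskip .08in
\noindent
\underline{Step 2} $-$ A jump in $\tau_f$.

Let $\chi$ be a bump function equal to $1$ near $0$. Near the special
point $(\pm s, \frac12)$ put $f^\pm = \rho\, \chi(\rho) \chi(\zeta)$, and
extend by zero. Take the support of $\chi$ so small that (\ref{model})
holds on the support of $f^\pm$, and that $\tau_{f^\pm}$ vanishes near
$\mp s$ and near the endpoints of $[-1,1]$.

Let $h = \pm s + e$ with $e$ small and nonzero. Let
$\rho = \rho(e,\zeta)$ be the real solution of
$\rho^3/3 + \rho \zeta^2 = e$. It has the sign of $e$, and
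$|\rho| \leq (3|e|)^{1/3}$, so $\chi(\rho) = 1$. Hence
$$\tau_{f^\pm}(h) \ = \
\int_\rr \frac{\rho\, d\zeta}{\rho^2 + \zeta^2} \ - \
\int_\rr (1 - \chi(\zeta))\, \frac{\rho\, d\zeta}{\rho^2 + \zeta^2} .$$
Let $R$ be the inverse of the diffeomorphism $u \mapsto u^3/3 + u$ of
$\rr$, and let $G = R/(1 + R^2)$. For $\zeta \neq 0$ we have
$\rho = \zeta R(e/\zeta^3)$, and so
$$\frac{\rho}{\rho^2 + \zeta^2} \ = \ \zeta^{-1} G(e/\zeta^3) .$$
Since $G(0) = 0$, this function and each of its derivatives in $e$ are
$O(\zeta^{-4})$, uniformly for $e$ bounded and $\zeta$ bounded away from
$0$. So both integrals converge, and the second extends to a smooth
function of $e$ across $e = 0$. The first is odd in $e$ and invariant
under the scaling
$(\rho, \zeta, e) \mapsto (\lambda \rho, \lambda \zeta, \lambda^3 e)$,
$\lambda > 0$. Therefore it equals $c\, \mathrm{sign}(e)$ for a constant
$c > 0$. We conclude that
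$\tau_{f^\pm}(h) - c\, \mathrm{sign}(h \mp s)$ extends smoothly to
$[-1,1]$.

\vskip .08in
\noindent
\underline{Step 3} $-$ The function $f$.

Put $f_1 = \frac{N}{2c}(f^- - f^+)$. By step 2,
$$\tau_{f_1} \ = \ N \cdot {\bf 1}_{(-s,s)} + \psi ,$$
where $\psi$ is smooth on $[-1,1]$ and vanishes near the endpoints. Let
$b(z)$ be a bump function supported near $z = 0$ with integral $1$, and
put $f_2 = -\psi(H)\, H_r\, b(z)$. Then $\tau_{f_2} = -\psi$. Finally let
$f_0$ be odd in $z$, supported in the interior of the square, and
nonzero at the special points. Since $H$ is even in $z$, we have
$\tau_{f_0} = 0$.

Let $f = f_0 + f_1 + f_2$. This gives (a). The functions $f_1$ and $f_2$
vanish at the special points, so $f$ does not, and $P$ is nonsingular.
In the annuli $r = \pm s$ the coordinate $z$ is strictly increasing,
except on the closed orbits $z = \pm \frac12$. So no orbit crosses these
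annuli from bottom to top. A ray which stays in $Q$ has $(r,z)$
converging to a special point, and so $d\theta/dt$ has a nonzero limit.
This proves (b).
\end{proof}

\section{Ideal points of the lifted orbits}

In this section we prove the main theorem.

\vskip .08in
\noindent
\underline{Setup} $-$ Let $m$ be given by lemma \ref{trans}. Choose $m$
distinct prime closed geodesics in $M$ and let $\ax$ be the set of their
lifts. Let $g_i$ represent twice the $i$-th geodesic, so that it
preserves orientation. Let $A_i$, $C_i$ and $T$ be as in lemma
\ref{trans}. For small $\eta > 0$, flowing $A_i$ along $X$ for times in
$[-\eta, \eta]$ sweeps out disjoint embedded solid tori $Q_i$. Their
total volume tends to $0$ with $\eta$. Identify $Q_i$ with $Q$ so that
$A_i = \{ z = 0 \}$ and $X = \eta^{-1} \partial_z$.

If $X$ preserves a smooth positive measure, then in $Q_i$ this measure is
$w(r,\theta)\, dr\, d\theta\, dz$. Put $W(r) = \int_0^1 w\, d\theta$.
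Replace $r$ by the affine function of $\int_{-1}^r W$ which ranges over
$[-1,1]$, and replace $\theta$ by $W(r)^{-1} \int_0^\theta w\, d\theta$.
In these coordinates $w$ is constant.

Choose $s < 1$ with $C_i \subset \{ |r| < s \}$ for all $i$. Let
$Y = \eta^{-1} P$ in each $Q_i$, where $P$ is given by proposition
\ref{plug}, and let $Y = X$ elsewhere. The integer $N$ is chosen below.
The field $Y$ is smooth and nonsingular, and it preserves the given
measure. Since $dz(P) \geq 0$, the linear homotopy from $X$ to $Y$ is
nonsingular.

A {\em tube} is a component of the preimage of some $Q_i$ in $\hh$. Its
{\em generator} is the covering translation acting on it by
$\theta \mapsto \theta + 1$, which is conjugate to $g_i^{\pm 1}$. There
is $R_0$ such that every tube lies within distance $R_0$ of the axis of
its generator. Two tubes with the same axis lie over the same $Q_i$.
Their generators are then conjugate by an element preserving the axis,
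so they translate it in the same direction. Let $\ell$ be the smallest
translation length of the $g_i$, and put
$$C_0 = T \max |X|, \qquad C = C_0 + 2R_0 .$$
Let $L$ be given by lemma \ref{nest} for this $C$. None of these
constants depends on $N$. Now fix $N$ with $N\ell > L + C_0$.

\begin{proposition}\label{land}
Every ray of the lift of $Y$ converges to a point of $\si$.
\end{proposition}

\begin{proof}
We treat a forward ray $\gamma$. For backward rays, replace each
generator by its inverse and exchange the top and bottom of $Q$.

\vskip .08in
\noindent
\underline{Case 1} $-$ The ray eventually stays in one tube.

By proposition \ref{plug}(b) the coordinate $\theta$ tends to
$\pm \infty$. So $\gamma$ converges to an endpoint of the axis of the
tube.

\vskip .08in
\noindent
\underline{Case 2} $-$ The ray leaves every tube that it enters.

Discarding an initial arc, $\gamma$ consists of arcs tangent to the lift
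of $X$, and of crossings of tubes. Call a crossing {\em inner} if it
starts at a point with $|r| < s$, and {\em outer} if it starts at a point
with $|r| > s$. Since $N$ is an integer, the projection of a crossing to
$M$ has the same endpoints as an orbit segment of $X$ of duration
$2\eta$. Replacing each crossing by this segment turns the projection of
$\gamma$ into a forward orbit of $X$. Each passage of this orbit through
some $C_i$ corresponds to an inner crossing. By lemma \ref{trans}(b)
there are infinitely many inner crossings, and consecutive ones start at
most time $T$ apart along the orbit of $X$.

Let $p_j$ be the starting point of the $j$-th inner crossing, and $h_j$
the generator of its tube. By proposition \ref{plug}(a), the lifted
orbit of $X$ starting at $h_j^N(p_j)$ passes through the point where this
crossing ends. From there to $p_{j+1}$ it agrees with $\gamma$ outside
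the tubes, because outer crossings produce no change in $\theta$. Hence:

\begin{itemize}
\item[$(*)$] The point $p_{j+1}$ lies within $C_0$ of $h_j^N(p_j)$. So do
all points of $\gamma$ between $p_j$ and $p_{j+1}$ which are not in the
interior of a tube.
\end{itemize}

A {\em run} is a maximal sequence of consecutive inner crossings whose
tubes have the same axis. The crossings of a run all lie over the same
$Q_i$. By lemma \ref{trans}(b), a run has at most $2 + T/\eta$ terms.
Let $\beta_k$ be the axis of the $k$-th run, so that
$\beta_k \neq \beta_{k+1}$. Orient $\beta_k$ in the common direction of
translation of the generators in the run.

For $j$ in the $k$-th run, let $u_j$ and $v_j$ be the projections of
$p_j$ and $h_j^N(p_j)$ to $\beta_k$. Then $v_j$ is at least $N\ell$ ahead
of $u_j$. If $j+1$ is in the same run, then $d(v_j, u_{j+1}) \leq C_0$
by $(*)$, so $v_{j+1}$ is ahead of $v_j$. Let $x_k$ be the first $u_j$ of
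the run and $y_k$ its last $v_j$. The segment $\sigma_k = [x_k, y_k]$ has
length at least $L$ and contains every $v_j$ of the run. By $(*)$,
$$d(y_k, x_{k+1}) \ \leq \ R_0 + C_0 + R_0 \ = \ C .$$
Thus lemma \ref{nest} applies and gives half spaces $U_k$.

Let $w$ be a point of $\gamma$ between the start of the $k$-th run and
the start of the next one. We claim that $w \in N_C(\alpha)$ for some
axis $\alpha$ meeting $N_C(\sigma_k)$. If $w$ is in an inner crossing,
take $\alpha = \beta_k$. If $w$ is outside the tubes, then by $(*)$ it is
within $C_0 + R_0$ of some $v_j$ in $\sigma_k$, and again
$\alpha = \beta_k$ works. If $w$ is in an outer crossing, let $\alpha$ be
the axis of that tube. The starting point of the crossing is within
$R_0$ of $\alpha$ and within $C_0 + R_0$ of $\sigma_k$. This proves the
claim. Notice that it needs no bound on the length of the crossings.

By lemma \ref{nest}, from the start of the $k$-th run onwards the ray
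stays in $U_{k-2}$, for every $k \geq 3$. Hence it converges to the point
of $\si$ to which the $U_k$ shrink.
\end{proof}

It remains to prove the statement on the rate of escape. Suppose that $Y$
preserves a smooth positive measure. The orbits which meet the annuli
$r = \pm s$ form a null set. All other orbits are in case 2. Let $V$ be
the union over $i$ of the open sets
$\{ |r| < s,\ -1 < z < -1 + \epsilon \} \subset Q_i$, where $\epsilon$ is
so small that $Y = X$ in $V$. Each inner crossing spends time
$\epsilon \eta$ in $V$, and outer crossings miss $V$.

By the ergodic theorem, the invariant set of points whose orbits spend
zero asymptotic proportion of time in $V$ meets $V$ in a null set. Since
almost every orbit meets $V$, this invariant set is null. So along almost
every orbit the number of inner crossings grows linearly with time. Runs
have boundedly many terms, so the number of runs also grows linearly. By
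lemma \ref{nest}(a), the distance from the starting point to $U_k$ is at
least $k$ minus a constant. Therefore the lifted orbit escapes at a
positive linear rate. This completes the proof of the main theorem. \qed

\vskip .1in
\noindent
{\bf Remark} $-$ The flow of $Y$ is not product covered. As $r$ decreases
to $s$, the outer crossings from $(r,0,-1)$ to $(r,0,1)$ in a fixed tube
have their endpoints in a compact set, while their durations tend to
infinity. This cannot happen for a translation flow.

\section{Proper flows in general manifolds}

We prove theorem B. Let $g$ have infinite order in $\pi_1(M)$. Apply
lemma \ref{trans} with $g_i = g^2$ for all $i$, and thicken the $A_i$ to
disjoint flow boxes
$$Q_i \ = \ D^{n-2} \times \rr/\zz \times [-1,1],$$
with coordinates $(x, \theta, z)$ and $X = \eta^{-1} \partial_z$. Choose
a compact $K \subset \mathrm{int}\, D^{n-2}$ such that
$C_i \subset K \times \rr/\zz$ for all $i$.

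Let $a(x,z) \geq 0$ be smooth, even in $z$, equal to $1$ near the
boundary, and with zero set $K \times \{ \pm \frac12 \}$. Let $f(x,z)$ be
smooth, odd in $z$, zero near the boundary, and nonzero on
$K \times \{ \pm \frac12 \}$. In each $Q_i$ replace $X$ by Wilson's plug
$\eta^{-1}(a\, \partial_z + f\, \partial_\theta)$. The new field $Y$ is
nonsingular, and is joined to $X$ by a nonsingular linear homotopy.

An orbit entering $Q_i$ with $x \notin K$ leaves at the same point as the
orbit of $X$, by symmetry. An orbit entering with $x \in K$ never leaves.
The same holds in backward time. A ray of $Y$ which is never trapped
would therefore follow a ray of $X$ outside the boxes. This ray of $X$
meets some $C_i$, which is a contradiction. So every ray of $Y$
eventually stays in one box. There $x$ is constant, $z$ converges to
$\pm \frac12$, and $d\theta/dt$ has a nonzero limit. The core of the box
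has infinite order in $\pi_1(M)$, so $\theta$ is a proper function on
each lift of the box, and this lift is closed in $\mi$. Hence every
lifted ray is proper.

Finally, every closed $3$-manifold has a nonsingular vector field. If its
fundamental group is infinite, then it has an element of infinite order:
by prime decomposition of the orientable cover, the group has a subgroup
of index at most two which is infinite cyclic, a nontrivial free product,
or the fundamental group of a closed aspherical manifold. If the
fundamental group is finite, then $\mi$ is compact and no flow is proper.
\qed

\section{Product covered flows and circle actions}

In this section $M = \hh/\Gamma$ is closed and orientable, and $\Phi$ is
product covered. Write $\mi = \oo \times \rr$, where $\oo$ is a plane and
$\wwp$ translates the second coordinate. The group $\Gamma$ acts on $\oo$
preserving orientation. For $g \neq 1$ in $\Gamma$, let $g^+$ and $g^-$
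be its attracting and repelling fixed points in $\si$.

\begin{lemma}\label{sink}
Let $g \neq 1$, and let $D \subset \oo$ be compact with $g(D) \subset D$.
Then every orbit in $D$ has a ray converging to $g^-$.
\end{lemma}

\begin{proof}
Since $g$ commutes with the flow, $g(p,t) = (g(p), t + c(p))$ for a
continuous function $c$, which is bounded on $D$. For $p \in D$ put
$t_n = -\sum_{j=0}^{n-1} c(g^j(p))$. Then $g^n(p, t_n) = (g^n(p), 0)$.
Hence $(p, t_n)$ lies in $g^{-n}(D \times \{ 0 \})$ and converges to
$g^-$. In particular $|t_n| \to \infty$. The differences $t_{n+1} - t_n$
are bounded, so $t_n$ tends to $+\infty$ or to $-\infty$, and the whole
corresponding ray converges to $g^-$.
\end{proof}

\begin{proposition}\label{unb}
Let $E : \oo \to \si$ be continuous and $\Gamma$-equivariant, and let
$B \subset \si$ be a closed round disk. Then $E^{-1}(B)$ has an unbounded
component.
\end{proposition}

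\begin{proof}
Choose $g \in \Gamma$ with both fixed points in the interior of $B$.
Replacing $g$ by a power, we may assume that $g(\si - B) \subset B$.

There is an orbit $p \in \oo$ with no ray converging to $g^+$ or $g^-$.
Indeed, the rays of any one orbit converge to at most two points, and
some element of $\Gamma$ moves these points off $\{ g^+, g^- \}$.

Suppose that all components of the closed set $Z = E^{-1}(B)$ are
compact. Then every point of $Z$ has a neighborhood in $Z$ which is
compact and open in $Z$. Let $D'$ be a closed disk containing $p$ and
$g^{-1}(p)$. There is a compact set $Z'$, open in $Z$, which contains
$Z \cap D'$. The compact set $D' \cup Z'$ is disjoint from the closed set
$Z - Z'$. Take a compact surface neighborhood of $D' \cup Z'$ which
misses $Z - Z'$. Keep the component containing $D'$ and fill in its
holes. This gives a closed disk $D \supset D'$ with $\partial D$ disjoint
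from $Z$.

Now $E(\partial D)$ lies in $\si - B$, so $E(g(\partial D))$ lies in $B$.
Hence the disks $D$ and $g(D)$ have disjoint boundaries. Both contain
$p$, so one of them contains the other. Thus $g(D) \subset D$ or
$g^{-1}(D) \subset D$. By lemma \ref{sink}, the orbit $p$ has a ray
converging to $g^-$ or to $g^+$. This contradicts the choice of $p$.
\end{proof}

We use two known facts. First, every closed connected unbounded subset of
an oriented plane has at least one end. Given finitely many pairwise
disjoint such sets, with one end chosen in each, these ends have a
natural circular order. The order of three ends depends only on those
three, and it is preserved by orientation preserving homeomorphisms of
the plane \cite{Ca2,Fr}. Second, a countable group with a left invariant
circular order acts faithfully on the circle \cite{Ca1}.

\vskip .1in
\noindent
{\em Proof of theorem C.} The given map descends to a continuous
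equivariant map $E : \oo \to \si$. Only countably many points of $\si$
have nontrivial stabilizer, so we can choose a point $\xi$ with trivial
stabilizer. Let $B_n$ be closed round disks shrinking to $\xi$. By
proposition \ref{unb}, choose an unbounded component $Z_n$ of
$E^{-1}(B_n)$ and an end $e_n$ of $Z_n$.

Let $F \subset \Gamma$ be finite. For large $n$ the disks $g(B_n)$,
$g \in F$, are pairwise disjoint, and hence so are the sets $g(Z_n)$. The
ends $g(e_n)$ then give a circular order on $F$. For distinct
$a, b, c$ in $\Gamma$, let $o_n(a,b,c) = \pm 1$ be the orientation of
$(a(e_n), b(e_n), c(e_n))$, which is defined for large $n$. For any $g$
we have $o_n(ga, gb, gc) = o_n(a,b,c)$ whenever these are defined. Pass
to a subsequence along which $o_n$ is eventually constant on each triple.
The axioms of a circular order involve only finitely many elements at a
time, so the limit is a left invariant circular order on $\Gamma$.
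Therefore $\Gamma$ acts faithfully on the circle. \qed

\vskip .1in
\noindent
{\em Proof of corollary D.} Suppose that $\wwp_t$ converges uniformly on
compact sets to a map $E : \mi \to \si$. This map is continuous,
equivariant and constant on orbits. For every compact $K \subset \mi$,
the set $\wwp_t(K)$ is disjoint from $K$ when $|t|$ is large. So the
action of $\rr$ on $\mi$ is proper, and hence free. Its quotient $\oo$ is
a surface, and $\mi \to \oo$ is a principal $\rr$-bundle, which is
trivial. As $\mi$ is contractible, $\oo$ is a plane. Thus $\Phi$ is
product covered, and theorem C gives a faithful action of $\pi_1(M)$ on
the circle. For the Weeks manifold there is no such action \cite{CD}.

Now suppose that $\int_0^\infty e^{-m(t)}\,dt$ is finite. The function
$m$ is Lipschitz, so $m(t) \to \infty$. In the ball model, a vector of
hyperbolic length $1$ at distance $r$ from the origin has Euclidean
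length at most $2e^{-r}$. So if $q$ is within distance $R$ of the origin,
the Euclidean speed of $\wwp_t(q)$ is at most a constant times
$e^{R - m(t)}$. Hence $\wwp_t$ converges uniformly on compact sets to a
map into $\si$, which we have just excluded. \qed

\section{Questions}

\noindent
{\bf Question 1} $-$ Does the orbit plane of every product covered flow
in a closed hyperbolic $3$-manifold have a continuous equivariant map to
$\si$?

By theorem C, a positive answer would show that the Weeks manifold has no
product covered flow. This would settle the second part of the question
in \cite{K3}.

\vskip .1in
\noindent
{\bf Question 2} $-$ Does every closed hyperbolic $3$-manifold have a
$C^1$-open set of vector fields with proper flows?

Our construction depends on the exact matching of entrance and exit
points in proposition \ref{plug}, and this does not survive perturbation.

\end{document}
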